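# An $L^1$ proof of partial regularity for asymptotically quasiconvex integrals with general growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isernia, Leone and Verde proved that minimizers of asymptotically quasiconvex integrals with Orlicz growth are locally Lipschitz on a dense open set. We give a short direct proof under weaker hypotheses. A Caccioppoli inequality bounds the energy by the $L^1$ distance to an affine map. That distance then decays, and the improved affine map is a Taylor polynomial of a mollification of the minimizer. No harmonic approximation lemma is needed.

## 1. The result

Let $\Omega\subset\mathbb R^n$ be bounded and open, with $n\ge2$ and $N\ge1$. Let $\varphi(t)=\int_0^t\varphi'$ be an $N$-function: $\varphi'$ is right continuous, nondecreasing and unbounded, and vanishes exactly at $0$. We assume only the condition $\Delta_2$, that is, $\varphi(2t)\le C\varphi(t)$. Put
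$$\varphi_a(t)=\int_0^t\varphi'(a+s)\,\frac{s}{a+s}\,ds,\qquad \Phi=\varphi_1 .$$
For a vector or matrix $\xi$ we write $\Phi(\xi)=\Phi(|\xi|)$. The mean value over a set $B$ is denoted by $\operatorname{avg}_B$, and $B_r=B_r(0)$.

The integrand $f:\mathbb R^{N\times n}\to\mathbb R$ satisfies:

- **(H1)** $f\in C^1(\mathbb R^{N\times n})\cap C^2(\mathbb R^{N\times n}\setminus\{0\})$.
- **(H2)** $|f(z)|\le C(1+\varphi(|z|))$.
- **(H3)** There are $M,k>0$ and a continuous function $g$ such that $f(z)=g(z)$ for $|z|>M$ and, for all $z$ and all $\zeta\in C_c^\infty(B_1;\mathbb R^N)$,
$$\int_{B_1}\big[g(z+D\zeta)-g(z)\big]\ge k\int_{B_1}\varphi_{1+|z|}(|D\zeta|).\tag{1}$$

A *minimizer* is a map $u\in W^{1,\varphi}(\Omega;\mathbb R^N)$ with $\int_\Omega f(Du)\le\int_\Omega f(Du+D\zeta)$ for all $\zeta\in W_0^{1,\varphi}(\Omega;\mathbb R^N)$.

Let $U$ be the set of matrices $z_0$ near which $f$ is $C^2$ and for which there are $\rho,\nu>0$ such that
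$$\int_{B_1}\big[f(z+D\zeta)-f(z)\big]\ge\nu\int_{B_1}\Phi(D\zeta)\quad\text{for } |z-z_0|\le\rho,\ \zeta\in C_c^\infty(B_1;\mathbb R^N).\tag{2}$$

**Theorem.** *Let $\varphi$ satisfy $\Delta_2$, let $f$ satisfy (H1)–(H3), and let $u$ be a minimizer.*

**(a)** *There is $M_*$, depending only on the data in (H3) and on $f$ and $\varphi$, such that $U\supset\{|z|>M_*\}$.*

**(b)** *If $x_0\in\Omega$, $z_0\in U$ and $\liminf_{r\to0}\operatorname{avg}_{B_r(x_0)}|Du-z_0|=0$, then for each $\alpha\in(0,1)$ the map $u$ is $C^{1,\alpha}$ near $x_0$.*

**(c)** *The open set $\mathcal R(u)=\{x\in\Omega: u\text{ is Lipschitz near }x\}$ is dense in $\Omega$.*

### Previous results

For power growth, (c) is due to Scheven and Schmidt [SS] in the asymptotically convex case. They also showed that the singular set can have positive measure. The asymptotically quasiconvex case is due to Carozza, Passarelli di Napoli, Schmidt and Verde [CPSV].

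For general growth, (c) is the main theorem of Isernia, Leone and Verde [ILV]. They deduce it from a version of (b) with some exponent $\alpha$ (see Remark 1). They assume in addition that:

- $\varphi\in C^1[0,\infty)\cap C^2(0,\infty)$ and $\varphi'(t)\simeq t\varphi''(t)$, which implies $\Delta_2$ for both $\varphi$ and its conjugate $\varphi^*$;
- $|D^2f(z)|\le C\varphi''(|z|)$, their (H4);
- $D^2f$ satisfies a scaled Hölder condition, their (H5).

Their proof uses an Orlicz Sobolev–Poincaré inequality, Gehring's lemma and change-of-shift inequalities. It also uses the Orlicz $\mathcal A$-harmonic approximation theorem of [DLSV], which rests on Lipschitz truncation and Calderón–Zygmund estimates in Orlicz spaces. Angrisani [An] treats a variant with $(\varphi,\psi)$-growth.

The most economical related proofs that I know concern globally quasiconvex integrands and follow Gmeineder and Kristensen [GK1]. Bärlin, Gmeineder, Irving and Kristensen [BGIK] avoid Lipschitz truncation for power growth. They use duality, Sobolev embeddings and the $W^{1,p}$ and $W^{2,p}$ theory of the Dirichlet problem, and treat $p<2$ and $p\ge2$ separately. Irving [Ir] treats Orlicz growth without bounds on $D^2f$. He needs $\varphi^*\in\Delta_2$, Orlicz Calderón–Zygmund estimates and Lipschitz truncation.

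### What is new

The proofs in [ILV, BGIK, Ir] approximate $u$ by a solution of a linear system, and measure the error in a nonlinear quantity adapted to the growth of $f$. That step is what requires the heavier tools. Here Lemma 1 reduces the problem to approximating $u$ by affine maps **in $L^1$**, and for this one mollification suffices (Lemma 3).

The proof therefore needs none of the Orlicz or $L^p$ tools listed above. It solves no boundary value problem and uses no blow-up argument. Its only linear ingredient is a textbook interior estimate for smooth maps, proved below by $L^2$ methods. The three additional hypotheses of [ILV] are dropped, and every $\alpha<1$ is obtained.

The individual devices are classical. The cut-off comparison is due to Evans [Ev], hole filling to Widman [Wi], and the absorption argument to Giaquinta and Giusti [GG]. Lowering the integrability on the right side is familiar from reverse Hölder inequalities; see [DKS] for the Orlicz case. Improvement of flatness goes back to De Giorgi, and mollifying an almost harmonic function is a device from geometric measure theory (cf. [ScS]). The deduction of (c) from (a) and (b) is the one in [CPSV, ILV].

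Apart from basic real analysis and Sobolev space facts, we quote two results.

- A continuous quasiconvex function is rank-one convex, and hence convex in each matrix entry [Da, Theorem 5.3].
- The Campanato–Meyers criterion [Me]: if $H$ is locally integrable and $\operatorname{avg}_{B_r(x)}|H-\operatorname{avg}_{B_r(x)}H|\le Kr^\alpha$ for all $x$ near $x_0$ and all $0<r\le r_0$, then $H$ has a $C^{0,\alpha}$ representative near $x_0$.

## 2. Normalization

**The function $\Phi$.** Since $2t\varphi'(2t)\le\varphi(4t)\le Ct\varphi'(t)$, the function $\varphi'$ is doubling. Thus $\Phi'(t)=\varphi'(1+t)\,t/(1+t)$ is nondecreasing and doubling. It is comparable to $t$ on $[0,1]$ and to $\varphi'(t)$ on $[1,\infty)$. Hence $\Phi$ is convex, $\Phi(t)\simeq t^2$ on $[0,1]$, $1+\Phi\simeq1+\varphi$, and for some $q>0$
$$\Phi(s+t)\le C\Phi(s)+C\Phi(t),\qquad \Phi(\lambda t)\le C\lambda^q\Phi(t)\quad(\lambda\ge1).\tag{3}$$
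Because $\Phi(t)/t$ is nondecreasing,
$$t\le C\,\Phi(t)/\varepsilon\qquad\text{whenever } 0<\varepsilon\le1 \text{ and } t\ge\varepsilon.\tag{4}$$

**Growth of $Df$.** Let $|z|>M+1$ and let $e$ be a coordinate matrix. Then $t\mapsto f(z+te)=g(z+te)$ is convex on $[-1,1]$, so $|Df(z)\cdot e|\le\max_\pm|f(z\pm e)-f(z)|$. With (H1) and (H2) this gives
$$|f(z)|+|Df(z)|\le C(1+\Phi(z))\qquad\text{for all }z.\tag{5}$$

**Rescaling.** Fix $z_0\in U$. Decrease $\rho$ so that $\rho\le1$ and $f$ is $C^2$ in a neighbourhood of $\{|z-z_0|\le2\rho\}$. Call an affine map $\ell$ *admissible* if $z=D\ell$ satisfies $|z-z_0|\le\rho$. For such an $\ell$ and a ball $B_r(x)\subset\Omega$, set
$$v(y)=\frac{(u-\ell)(x+ry)}r\quad(y\in B_1),$$
$$F(\xi)=f(z+\xi)-f(z)-Df(z)\cdot\xi,\qquad A=D^2f(z),\qquad L=\operatorname{div}(AD\,\cdot\,).$$
From now on, constants $c,C>0$ depend only on $n,N,\varphi,f,z_0,\rho,\nu$. In particular they do not depend on $u,x,r,\ell$.

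For every $\delta>0$ there is $C_\delta>0$ such that, for all $\xi$,
$$|F(\xi)|\le C\Phi(\xi),\qquad |DF(\xi)-A\xi|\le\delta|\xi|+C_\delta\Phi(\xi).\tag{6}$$
For small $|\xi|$ these bounds follow from Taylor's formula and the uniform continuity of $D^2f$ on $\{|z-z_0|\le2\rho\}$. For $|\xi|$ bounded away from zero they follow from (3), (4) and (5).

For every $\zeta\in W^{1,\varphi}(B_1;\mathbb R^N)$ with compact support,
$$\nu\int_{B_1}\Phi(D\zeta)\le\int_{B_1}F(D\zeta),\qquad\int_{B_1}F(Dv)\le\int_{B_1}F(Dv-D\zeta).\tag{7}$$
For smooth $\zeta$ these are (2) and minimality, because $\int D\zeta=0$. For general $\zeta$, convolve with a standard mollifier $\omega_\sigma$ supported in $B_\sigma$. Jensen's inequality gives $\Phi(D\zeta*\omega_\sigma)\le\Phi(D\zeta)*\omega_\sigma$, and the right side converges in $L^1$ as $\sigma\to0$. By (3), (6) and Vitali's theorem, all the integrals pass to the limit.

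Finally, (5) allows us to differentiate $t\mapsto\int F(Dv+tD\zeta)$ for $\zeta\in C_c^\infty(B_1;\mathbb R^N)$. This gives $\operatorname{div}DF(Dv)=0$, that is,
$$Lv=\operatorname{div}G\quad\text{in }\mathcal D'(B_1),\qquad G=ADv-DF(Dv).\tag{8}$$

## 3. The $L^1$ distance controls the energy

**Lemma 1.** *If $\operatorname{avg}_{B_1}|v|\le\varepsilon$, then $\displaystyle\int_{B_{1/2}}\Phi(Dv)\le C\,\Phi(\varepsilon)$.*

*Proof.* Put $I(s)=\int_{B_s}\Phi(Dv)$. Given $0<s<t\le1$, let $h=(t-s)/3$, and let $S=B_{s+2h}\setminus B_{s+h}$ be the middle third of the annulus $B_t\setminus B_s$. Take a Lipschitz function $0\le\eta\le1$ with $\eta=1$ on $B_{s+h}$, $\eta=0$ outside $B_{s+2h}$, and $|D\eta|\le1/h$. Adding the two inequalities (7) for $\zeta=\eta v$ gives
$$\nu I(s)\le\int_{B_1}\big[F(D\zeta)+F(Dv-D\zeta)-F(Dv)\big].$$
The integrand vanishes outside $S$, since $F(0)=0$. On $S$, each of the three arguments of $F$ has norm at most $|Dv|+|v|/h$. By (6) and (3),
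$$I(s)\le C\int_S\Phi(Dv)+C\int_S\Phi(v/h).\tag{9}$$

For almost every $(y,y')\in S\times B_h$ we have
$$|v(y)|\le|v(y+y')|+h\int_0^1|Dv(y+\lambda y')|\,d\lambda .$$
Averaging over $y'$ gives
$$\frac{|v(y)|}h\le\frac{\varepsilon}{h^{n+1}}+\frac1{|B_h|}\int_{B_h}\int_0^1|Dv(y+\lambda y')|\,d\lambda\,dy'.$$
Apply $\Phi$, use (3) and Jensen's inequality, and integrate over $y\in S$. Since $S+B_h\subset B_t\setminus B_s$, we obtain
$$\int_S\Phi(v/h)\le Ch^{-b}\Phi(\varepsilon)+C\big(I(t)-I(s)\big),\qquad b=(n+1)q.$$
With (9), this gives $I(s)\le C_0\big(I(t)-I(s)\big)+C_0(t-s)^{-b}\Phi(\varepsilon)$. Hence
$$I(s)\le\theta I(t)+(t-s)^{-b}\Phi(\varepsilon),\qquad\theta=\frac{C_0}{1+C_0}<1.$$

Fix $\kappa\in(0,1)$ with $\theta\kappa^{-b}<1$, and choose $t$ so that $1-t=\kappa(1-s)$. Multiply the last inequality by $(1-s)^b$. The finite number $J=\sup_{0<s<1}(1-s)^bI(s)$ then satisfies
$$J\le\theta\kappa^{-b}J+(1-\kappa)^{-b}\Phi(\varepsilon).$$
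Therefore $I(1/2)\le2^bJ\le C\Phi(\varepsilon)$. ∎

## 4. The $L^1$ distance decays

We need the usual interior estimate for $L$, and only for smooth maps. We include its proof for completeness.

**Lemma 2.** *For $w\in C^\infty(\overline B_{1/4};\mathbb R^N)$,*
$$\|w\|_{C^2(B_{1/8})}\le C\|w\|_{L^1(B_{1/4})}+C\|Lw\|_{C^n(B_{1/4})}.$$

*Proof.* Let $\zeta\in C_c^\infty(B_1;\mathbb R^N)$. Apply the first inequality in (7) to $t\zeta$, divide by $t^2$ and let $t\to0$. This gives
$$c\int|D\zeta|^2\le\int AD\zeta\cdot D\zeta=-\int L\zeta\cdot\zeta .$$
By scaling and density, the same holds for all Schwartz maps $\zeta$.

Let $\|\psi\|_s=\|(1-\Delta)^{s/2}\psi\|_{L^2}$ be the norm of $H^s(\mathbb R^n)$. For $\psi\in C_c^\infty$, take $\zeta=(1-\Delta)^{s/2}\psi$. As $L$ has constant coefficients, we get $\|\psi\|_{s+1}^2\le\|\psi\|_s^2+C\|L\psi\|_{s-1}\|\psi\|_{s+1}$. Hence
$$\|\psi\|_{s+1}\le\|\psi\|_s+C\|L\psi\|_{s-1}.$$

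Choose $\chi_{-n},\dots,\chi_{n+2}\in C_c^\infty(B_{1/4})$, all equal to $1$ on $B_{1/8}$, with $\chi_s=1$ near the support of $\chi_{s+1}$. Then $L(\chi_{s+1}w)=\chi_{s+1}Lw+P_s(\chi_sw)$, where $P_s$ is a first-order operator with $C_c^\infty$ coefficients. So
$$\|\chi_{s+1}w\|_{s+1}\le C\|\chi_sw\|_s+C\|Lw\|_{C^n(B_{1/4})}\qquad(s=-n,\dots,n+1).$$
Chain these inequalities and use the embeddings $L^1\subset H^{-n}$ and $H^{n+2}\subset C^2$. ∎

**Lemma 3.** *Let $0<\alpha<1$. There are $\tau\in(0,\frac18)$ and $\varepsilon_0\in(0,1]$, independent of $u,x,r,\ell$, with the following property. If $0<\varepsilon\le\varepsilon_0$ and $\operatorname{avg}_{B_1}|v|\le\varepsilon$, then there is an affine map $p$ such that*
$$\operatorname{avg}_{B_\tau}|v-p|\le\tau^{1+\alpha}\varepsilon,\qquad |Dp|+\operatorname{avg}_{B_{1/2}}|Dv|\le C_1\varepsilon.$$

*Proof.* The number $\tau\in(0,\frac18)$ is fixed at the end, and the constants $C$ do not depend on it. With $C_\delta$ from (6), put
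$$\sigma=\tau^{n+2},\qquad\delta=\sigma^{2n+1},\qquad\varepsilon_0=\min\{1,\delta/C_\delta\}.$$
By (4) we have $|Dv|\le\varepsilon+C\Phi(Dv)/\varepsilon$. So Lemma 1 and (6) give, in turn,
$$\int_{B_{1/2}}\Phi(Dv)\le C\varepsilon^2,\qquad\int_{B_{1/2}}|Dv|\le C\varepsilon,\qquad\int_{B_{1/2}}|G|\le C(\delta\varepsilon+C_\delta\varepsilon^2)\le C\delta\varepsilon.$$

Let $w=v*\omega_\sigma$. Then
$$\|w\|_{L^1(B_{1/4})}\le C\varepsilon,\qquad\|v-w\|_{L^1(B_{1/4})}\le\sigma\|Dv\|_{L^1(B_{1/2})}\le C\sigma\varepsilon.$$
By (8), $Lw=\operatorname{div}(G*\omega_\sigma)$ on $B_{1/4}$. The derivatives of $\omega_\sigma$ of order at most $n+1$ are bounded by $C\sigma^{-2n-1}$, so
$$\|Lw\|_{C^n(B_{1/4})}\le C\sigma^{-2n-1}\|G\|_{L^1(B_{1/2})}\le C\varepsilon.$$
Lemma 2 now gives $\|w\|_{C^2(B_{1/8})}\le C\varepsilon$.

Let $p(y)=w(0)+Dw(0)y$. Then $|Dp|\le C\varepsilon$ and
$$\operatorname{avg}_{B_\tau}|v-p|\le\operatorname{avg}_{B_\tau}|v-w|+\sup_{B_\tau}|w-p|\le C\tau^{-n}\sigma\varepsilon+C\tau^2\varepsilon\le C\tau^2\varepsilon.$$
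Choose $\tau$ so that $C\tau^2\le\tau^{1+\alpha}$. ∎

## 5. Proof of the theorem

**(a)** Put
$$K=\max_{|\xi|\le M}|f(\xi)-g(\xi)|,\qquad M_*=\max\Big\{2M+1,\ \frac{24K}{k\varphi'(1)}\Big\}.$$
Let $|z|>M_*$ and $a=1+|z|$. If $|z+\xi|\le M$, then $|\xi|\ge|z|-M\ge a/2$, and therefore
$$\frac k2\,\varphi_a(|\xi|)\ge\frac k2\,\varphi'(1)\int_0^{a/2}\frac{s\,ds}{a+s}\ge\frac{k\varphi'(1)\,a}{24}\ge K.$$
If $|z+\xi|>M$, then $f(z+\xi)=g(z+\xi)$. In both cases
$$f(z+\xi)\ge g(z+\xi)-\frac k2\,\varphi_a(|\xi|).$$
Also $f(z)=g(z)$, and $\varphi_a\ge\Phi/a$ because $1+s\le a+s\le a(1+s)$. So (1) yields
$$\int_{B_1}\big[f(z+D\zeta)-f(z)\big]\ge\frac k2\int_{B_1}\varphi_a(|D\zeta|)\ge\frac k{2(1+|z|)}\int_{B_1}\Phi(D\zeta).$$
The last constant is locally bounded away from zero in $z$. With (H1), this proves (a).

**(b)** Fix $\alpha$, and take $\tau,\varepsilon_0,C_1$ from Lemma 3. Define
$$E(x,r,\ell)=r^{-1}\operatorname{avg}_{B_r(x)}|u-\ell|,$$
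which equals $\operatorname{avg}_{B_1}|v|$. Set $\ell'(y)=\ell(y)+r\,p((y-x)/r)$. Lemma 3 then says that if $\ell$ is admissible and $E(x,r,\ell)\le\varepsilon$ with $0<\varepsilon\le\varepsilon_0$, then
$$E(x,\tau r,\ell')\le\tau^\alpha\varepsilon,\qquad|D\ell'-D\ell|+\operatorname{avg}_{B_{r/2}(x)}|Du-D\ell|\le C_1\varepsilon.\tag{10}$$

Fix $\varepsilon\in(0,\varepsilon_0]$ with $C_1\varepsilon/(1-\tau^\alpha)\le\rho$. By the hypothesis and the $L^1$ Poincaré inequality, there are a ball $B_{2R}(x_0)\subset\Omega$ and an affine map $\ell_0$ with $D\ell_0=z_0$ and $E(x_0,2R,\ell_0)\le2^{-n-1}\varepsilon$. Hence $E(x,R,\ell_0)\le\varepsilon$ for every $x\in B_R(x_0)$.

Fix such an $x$ and put $r_j=\tau^jR$. Repeated use of (10) gives affine maps $\ell_j$ with
$$E(x,r_j,\ell_j)\le\tau^{j\alpha}\varepsilon,\qquad|D\ell_{j+1}-D\ell_j|+\operatorname{avg}_{B_{r_j/2}(x)}|Du-D\ell_j|\le C_1\tau^{j\alpha}\varepsilon.$$
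Each $\ell_j$ is admissible, because $|D\ell_j-z_0|\le C_1\varepsilon\sum_{i<j}\tau^{i\alpha}\le\rho$. So the induction continues for all $j$.

Given $0<r\le R/2$, choose $j$ with $r_{j+1}<2r\le r_j$. Then
$$\operatorname{avg}_{B_r(x)}\big|Du-\operatorname{avg}_{B_r(x)}Du\big|\le2\tau^{-n}\operatorname{avg}_{B_{r_j/2}(x)}|Du-D\ell_j|\le2C_1\tau^{-n-\alpha}\varepsilon\Big(\frac{2r}R\Big)^\alpha.$$
By the Campanato–Meyers criterion, $Du$ is $C^{0,\alpha}$ near $x_0$.

**(c)** Let $B\subset\Omega$ be any open ball. If $|Du|\le M_*$ almost everywhere in $B$, then $u$ is Lipschitz in $B$. Otherwise $B$ contains a Lebesgue point $x_0$ of $Du$ with $|Du(x_0)|>M_*$, and $x_0\in\mathcal R(u)$ by (a) and (b). In either case $B$ meets $\mathcal R(u)$. ∎

## 6. Two remarks

**Remark 1 (the local theorem of [ILV]).** The $C^{1,\alpha}$ theorem in [ILV, Section 7] concerns large $z_0$, with $|z_0|>1$, for which (2) holds with $\varphi_{|z_0|}$ in place of $\Phi$. Such a $z_0$ lies in $U$, since $\varphi_{|z_0|}\ge\Phi/|z_0|$. Their hypothesis on $u$ is
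$$\operatorname{avg}_{B_r(x_0)}|V(Du)-V(z_0)|^2\to0,\qquad V(z)=\sqrt{|z|\varphi'(|z|)}\,\frac z{|z|}.$$
In their setting $V$ is continuous and injective, and $|V(z)|^2\ge\varphi'(1)|z|$ for $|z|\ge1$. So for every $\delta>0$ there is $C_\delta$ with
$$|z-z_0|\le\delta+C_\delta|V(z)-V(z_0)|^2\qquad\text{for all }z.$$
Their hypothesis therefore implies that of (b). Thus both regularity theorems of [ILV] are contained in the theorem above. Their characterizations of asymptotic quasiconvexity [ILV, Section 4] are neither used nor reproved here.

**Remark 2 (globally quasiconvex integrands).** Suppose that $f\in C^2(\mathbb R^{N\times n})$ satisfies (H2), and that (1) holds with $g=f$. Then $U=\mathbb R^{N\times n}$, and (b) applies at every Lebesgue point of $Du$. So minimizers are locally $C^{1,\alpha}$ on an open set of full measure, assuming only $\varphi\in\Delta_2$.

Irving [Ir, Section 1.1] asks whether the further condition $\varphi^*\in\Delta_2$ is necessary, noting that [GK2] covers growth below $t^q$ for some $q<n/(n-1)$. For first-order functionals, the above shows that it is not. His shifted function has $\max\{a,s\}$ in place of $a+s$, which is equivalent under $\Delta_2$.
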